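\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\Ldim}{\mathrm{Ldim}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\Learner}{\texttt{Learner}}
\newcommand{\Layer}{\texttt{Layer}}

\title{Tight Regret Bounds for Agnostic Online Learning\\ in Polylogarithmic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the regret achievable in polylogarithmic space for agnostic online classification over $T$ days. For every class of constant Littlestone dimension $d$, finite or infinite, we give an algorithm that stores $\polylog(T)$ examples and counters and has regret $\tilde O(T^{d/(d+1)})$ against an oblivious adversary. We also construct a class of dimension at most $d$ on which every algorithm with $W$ words of memory has regret $\tilde\Omega(T^{d/(d+1)}/W)$, even on i.i.d.\ data. Earlier small-space algorithms have regret polynomial in the number of hypotheses, and earlier algorithms with regret $\tilde O(\sqrt T)$ for Littlestone classes use space polynomial in $T$.
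\end{abstract}

\section{Introduction}

How much must a learner remember in order to have low regret? For $n$ unrelated experts, a recent line of work has answered this question \cite{SWXZ22,PZ23,ACNS23,PR23}. Against an oblivious adversary, the optimal regret over $T$ days in space $S$ is $\tilde\Theta(\sqrt{nT/S})$. Polylogarithmic space therefore suffices for regret growing as $\sqrt T$, at the price of a polynomial dependence on $n$.

That price rules out the main setting of online learning theory, in which the learner competes with a huge or infinite class $\cH$ of binary classifiers. Without a space constraint, learnability is characterized by the Littlestone dimension $d$ of $\cH$. If some hypothesis labels every example correctly, the Standard Optimal Algorithm (SOA) makes at most $d$ mistakes, and it can be run while storing only $d$ examples \cite{Lit88}. In the \emph{agnostic} case the labels are arbitrary, and the optimal regret is $\Theta(\sqrt{dT})$ \cite{BPS09,ABD21}. Here the known algorithms either keep the history of the sequence or simulate polynomially many copies of SOA. The standard reduction creates about $T^d$ experts \cite{BPS09}, too many for the bound $\sqrt{nT/S}$ to be useful.

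This leaves a basic question. Can every online learnable class be learned agnostically in polylogarithmic space, and at what rate? To our knowledge, no algorithm for general Littlestone classes was known to achieve regret $T^{1-\Omega(1)}$ in space $T^{o(1)}$, and $\tilde O(\sqrt T)$ had not been ruled out. We settle the question: for every fixed $d$, the optimal exponent is $d/(d+1)$.

\subsection{Our Results}

On day $t$ the learner sees an instance $x_t$, predicts a bit $\hat y_t$, and then sees a label $y_t\in\{0,1\}$. The sequence is fixed in advance, and
\[
\text{Regret}=\sum_{t=1}^T \mathbf 1[\hat y_t\ne y_t]-\min_{h\in\cH}\sum_{t=1}^T \mathbf 1[h(x_t)\neq y_t].
\]
A word of memory holds $O(\log T)$ bits or one instance seen so far. Section~\ref{sec:prelim} gives the full model.

\begin{theorem}\label{thm:upper}
Let $d\ge1$ and $T\ge2$, and let $\cH$ have Littlestone dimension at most $d$. There is an algorithm that uses $O(\log T)^{7d}$ words and, on every sequence of length $T$, has regret at most
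\[
O(d\log^6T)^d\cdot T^{\frac d{d+1}}
\]
with probability at least $1-1/T$.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $d\geq 1$ there is a class $\cH_d$ of Littlestone dimension at most $d$ with the following property. For all sufficiently large $T$, every algorithm that keeps at most $S$ bits between days has expected regret
\[
\Omega\!\left(\frac{T^{\frac d{d+1}}}{(S+\log T)\log T}\right)
\]
on $T$ i.i.d.\ examples from some distribution. The hard distributions are supported on a common set of at most $4^{d+1}T$ instances.
\end{theorem}

Storing an instance in Theorem~\ref{thm:lower} takes $O(d+\log T)$ bits, so the two theorems apply to the same model.

\begin{corollary}\label{cor:main}
For fixed $d\ge1$, the minimax regret in polylogarithmic space, over classes of Littlestone dimension at most $d$, is $\tilde\Theta(T^{d/(d+1)})$.
\end{corollary}

Thus classes of dimension one lose only logarithmic factors to the space constraint. Already in dimension two, regret $\tilde O(\sqrt T)$ requires space $\tilde\Omega(T^{1/6})$. As for finitely many experts, adversarial sequences are no harder than i.i.d.\ ones in the worst case.

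\section{Technical Overview}

This section is informal, treats $d$ as a constant, and suppresses logarithmic factors. Our starting point is the pool of Aamand, Chen, Nguy\~{\^e}n and Silwal \cite{ACNS23}. Each member of their pool is scored since \emph{its own arrival}, can be dominated only by an \emph{older} member, and is passed from shorter blocks of time to longer ones as long as it survives. The first feature makes the scores of survivors geometrically separated. The second lets the analysis ask what would have happened had the best expert been sampled, an idea from \cite{PZ23}.

\subsection{Sampling instances in place of experts}

Let $h^*$ be the best hypothesis. SOA supplies a default classifier $f$ such that, for any instance $x$, the hypotheses that disagree with $f$ at $x$ form a class of smaller dimension. Call $t$ a \emph{deviation day} if $h^*(x_t)\ne f(x_t)$. On other days the default is as good as $h^*$. On a deviation day, the instance $x_t$ points to a simpler class that contains $h^*$.

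The experts of \cite{BPS09} guess $d$ successive deviation days. They cannot simply be handed to a small-space experts algorithm, even after their number is reduced. Such an algorithm wakes experts up in the middle of the sequence, and these experts would need instances that were seen earlier and discarded. We therefore sample \emph{days}. With probability $\eta$, day $t$ adds to the pool a fresh learner for the class pointed to by $x_t$. We call this learner a \emph{run}.

\subsection{Domination relative to a benchmark}

The rule of \cite{ACNS23} compares losses up to a factor $1+\eps$ and keeps about $1/\eps$ members, which we cannot afford. We compare up to a factor of $2$, and change the quantity being compared. Suppose we already have some predictor, the \emph{benchmark}. Each run has a \emph{balance}: an initial credit, plus its lead over the benchmark since its arrival, plus a small daily subsidy. A run is evicted if its balance is exhausted. It is also evicted if, at the end of a dyadic block, an older run from the same block has at least half its balance.

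\paragraph{Memory} The survivors of a block have balances that more than double from one to the next. Hence there are $O(\log T)$ of them, and $O(\log^2T)$ runs in the pool.

\paragraph{Regret} We move a small part of our prediction from the benchmark to each run, and withdraw it gradually as the run's balance reaches new records. This earns a $1/\polylog(T)$ fraction of the run's \emph{peak} balance while risking only its credit and subsidy.

Now take a deviation day and imagine that its run were sampled. Its balance would bound the lead of $h^*$ over the benchmark. If it would be exhausted, then $h^*$ has no lead over that period. If it would be dominated, then an older run, which really is in the pool, has a comparable peak. Otherwise it would stay to the end, and only about $1/\eta$ such days can pass before one is sampled. So the pool recovers a $1/\polylog(T)$ fraction of the benchmark's regret.

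\subsection{Bootstrapping and the exponent}

We stack $\polylog(T)$ independent pools, each using the previous one as its benchmark. The regret then falls geometrically to the level of the additive errors. Suppose learners for dimension $j-1$ have regret $\eps^{-(j-1)}+\eps\tau$ on their first $\tau$ days. A run then needs credit $\eps^{-(j-1)}$ and subsidy $\eps$, and the errors total
\[
\frac1\eta+\eta\tau\cdot\eps^{-(j-1)}+\eps\tau .
\]
For $\eta=\eps^j$ this is $\eps^{-j}+\eps\tau$, which continues the induction. Balancing $\eps^{-d}$ against $\eps T$ gives $T^{d/(d+1)}$.

One complication is that useful runs start only on deviation days, so between them the benchmark must keep up with the default. For $j\ge2$ we enforce this by gradient descent on one weight, whose cost $1/\eps$ fits inside the credit. For $j=1$ it does not fit. There we use the fact that different hypotheses deviate on disjoint sets of instances.

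\subsection{The lower bound}

The hard class consists of $q^d$ hyperplanes over $\F_q$, each covering a $1/q$ fraction of the domain. The labels are slightly biased on a secret hyperplane. Testing one candidate takes about $q$ examples, and we show that a small-space learner needs about $q^{d+1}$ examples in total. Until then it has regret about $1/q$ per day.

Following \cite{Raz17,GRT18,GKLR21}, we bound likelihood ratios by truncation and a moment argument. Truncating after every example would require a union bound over time, which loses the exponent. We truncate once per dyadic block and show that a block of length $\tau$ affects only about $\tau/q$ candidates. Each level of the hierarchy then affects about $T/q$ of the $q^d$ candidates.

\section{Related Works}

\paragraph{Comparison with \cite{ACNS23} and \cite{PR23}}
The study of experts in sublinear space began with \cite{SWXZ22}, which proved the lower bound $\Omega(\sqrt{nT/S})$. Peng and Zhang \cite{PZ23} obtained sublinear regret against general oblivious adversaries and introduced the stay/evict analysis and bootstrapping. The domination rule and the forwarding between time scales that we adapt are from \cite{ACNS23}. Concurrently, Peng and Rubinstein \cite{PR23} obtained the optimal tradeoff, using a different eviction rule and dyadic sub-pools. Later work treats interval regret and bandit feedback \cite{BGW26,BCC26}. All of these results concern a finite list of experts that can be consulted at any time, and have regret polynomial in its length.

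\paragraph{Agnostic online learning}
Ben-David, P\'al and Shalev-Shwartz \cite{BPS09} introduced the reduction that guesses the mistakes of SOA. Alon et al.\ \cite{ABD21} obtained the optimal regret using fractional covers, in which a randomized guess approximates a given hypothesis with noticeable probability. Our sampling of deviation days is in the same spirit. Attias, Hanneke and Ramaswami \cite{AHR26} recently reduced the number of simultaneously active copies of a realizable learner to $O(T^{d_{\mathrm{VC}}})$, where $d_{\mathrm{VC}}$ is the VC dimension.

\paragraph{Memory--sample lower bounds}
Our use of truncation and of a moment bound aimed at one fixed memory state follows \cite{Raz17,GRT18}. Garg, Kothari, Liu and Raz \cite{GKLR21} showed that a small bias increases the memory required. These works lose a constant factor in the exponent of the number of samples, and that exponent is what we need to determine. The dyadic truncation in Section~\ref{sec:lower} avoids the loss.

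\paragraph{Other ingredients}
Selling in geometric installments to secure a logarithmic fraction of a peak is familiar from one-way trading \cite{EFKT01}. Counting from a randomly sampled occurrence resembles sample-and-hold \cite{EV02}. Our runs for dimension one are specialists in the sense of \cite{FSSW97}.

\section{Preliminaries}\label{sec:prelim}

Let $\cH\subseteq\{0,1\}^{\cX}$ be nonempty. We let the learner output a probability $p_t\in[0,1]$, from which $\hat y_t$ is drawn. Put $s_t=2y_t-1$. The probability of a mistake is $y_t-p_ts_t$, so we call $p_ts_t$ the \emph{gain} and define the regret of $(p_t)$ to $h$ on an interval $I$ as $\sum_{t\in I}(h(x_t)-p_t)s_t$.

\paragraph{Memory Model}
Space is the number of words carried from one day to the next. As usual for memory--sample tradeoffs, the rules for predicting and for updating memory may depend arbitrarily on $\cH$ and $T$, and running time is not charged. Fresh random bits are free. Our algorithm accesses $\cH$ only by evaluating the default classifiers defined below and testing whether the associated subclasses are empty.

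\paragraph{Adversary Model}
The adversary is oblivious: the sequence $(x_t,y_t)_{t\le T}$ is independent of the learner's random bits.

\paragraph{Littlestone Dimension}
We write $\Ldim(V)$ for the Littlestone dimension of $V\subseteq\cH$, with $\Ldim(\emptyset)=-1$. We use the following facts from \cite{Lit88}.

\begin{lemma}[\cite{Lit88}]\label{lem:soa}
Let $V$ be nonempty with finite Littlestone dimension.
\begin{enumerate}
\item $\Ldim(V)$ is the least worst-case number of mistakes of a deterministic learner on sequences labeled by a member of $V$. It is $0$ exactly when $|V|=1$.
\item There is a function $f_V:\cX\to\{0,1\}$, the prediction of SOA, such that for every $x$ the class
\[
V[x]=\{h\in V: h(x)\neq f_V(x)\}
\]
has $\Ldim(V[x])\le\Ldim(V)-1$. In particular, if $V=\{h\}$ then $f_V=h$.
\end{enumerate}
\end{lemma}

Every class that we use has the form $\cH[x][x']\cdots$, so it is specified by at most $d$ stored instances.

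\paragraph{Other Notation}
The symbols $\tilde O,\tilde\Omega,\tilde\Theta$ hide factors $\polylog(T)$ for fixed $d$. For a sequence $(a_t)$ we write $a(I)=\sum_{t\in I}a_t$. For $t\ge1$, let $B_t$ be the interval of days ending at $t$ whose length is the largest power of two dividing $t$. These are dyadic blocks, and $[1,t]$ is a disjoint union of blocks $B_{t'}$, one for each $1$ in the binary expansion of $t$.

We also need the interval guarantee of projected gradient descent \cite{Zin03} in one dimension.

\begin{lemma}\label{lem:ogd}
Let $g_t\in[-1,1]$ and $w_1\in[0,1]$, and let $w_{t+1}$ be the point of $[0,1]$ nearest to $w_t+\eps g_t$. For every interval $I$ and every $w\in[0,1]$, we have $\sum_{t\in I}(w-w_t)g_t\le \frac1{2\eps}+\frac{\eps|I|}2$.
\end{lemma}
\begin{proof}
Sum the inequality $(w_{t+1}-w)^2\le(w_t-w)^2-2\eps(w-w_t)g_t+\eps^2$ over $I$.
\end{proof}

\section{Algorithm}

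\begin{algorithm}[ht]
\caption{$\Learner_j(V)$ on day $t$, for $j\ge1$}\label{alg:learner}
\begin{algorithmic}[1]
\Statex \textbf{State:} $N$ independent layers with initially empty pools; weights $w^1,\dots,w^N$, initially $0$
\State Receive $x_t$ and set $f_t\gets f_V(x_t)$ and $p^0_t\gets f_t$
\For{$i=1,\dots,N$}
  \State $\bar p_t\gets p_t^{i-1}$ if $j=1$, and $\bar p_t\gets f_t+w^i(p^{i-1}_t-f_t)$ if $j\ge2$
  \State $p^i_t\gets$ the output of layer $i$ with benchmark $\bar p_t$
\EndFor
\State Output $p^N_t$, receive $y_t$, and pass it to every layer
\State For each $i$, set $w^i$ to the point of $[0,1]$ nearest to $w^i+\eps(p_t^{i-1}-f_t)s_t$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{A $\Layer$ of $\Learner_j(V)$ on day $t$}\label{alg:layer}
\begin{algorithmic}[1]
\Statex \textbf{Input:} instance $x_t$, default $f_t$, benchmark $\bar p_t\in[0,1]$
\State Toss a coin $Z_t$ that equals $1$ with probability $\eta$
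\If{$Z_t=1$ and $V[x_t]\ne\emptyset$}
  \State Add a fresh copy $c$ of $\Learner_{j-1}(V[x_t])$ to the pool, with $X_c=Y_c=2K+1$
\EndIf
\For{each run $c$ in the pool}
  \State $z_t(c)\gets$ the output of $c$ on $x_t$
  \State If $j=1$ and $z_t(c)=f_t$, set $z_t(c)\gets\bar p_t$ \Comment{Act only when deviating}
  \State $u_t(c)\gets L^{-3}\cdot|\{a\in\{0,\dots,L-1\}:Y_c<2^a\}|$ \Comment{Stake}
\EndFor
\State Output $\bar p_t+\sum_c u_t(c)(z_t(c)-\bar p_t)$, rounded to a nearest multiple of $\eps$
\State Receive $y_t$ and pass it to every run in the pool
\State For each run $c$, set $X_c\gets X_c+(z_t(c)-\bar p_t)s_t+\theta$ and then $Y_c\gets\max(Y_c,X_c)$
\State Simultaneously evict all runs that are bankrupt or dominated (Definition~\ref{def:evict})
\end{algorithmic}
\end{algorithm}

\subsection{Algorithm Description}

We define a procedure $\Learner_j(V)$ for $0\le j\le d$ and nonempty $V$ with $\Ldim(V)\le j$. The procedure $\Learner_0(V)$ outputs $f_V(x_t)$. For $j\ge1$ it is given by Algorithms~\ref{alg:learner} and~\ref{alg:layer}. Every copy has its own random bits and counts days from its own creation, and the final algorithm is $\Learner_d(\cH)$.

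\paragraph{Parameters}
Let $1/\eps$ and $\lambda$ be positive integers, chosen in Section~\ref{sec:together}. Set
\[
L=\lceil\log_2T\rceil+3,\qquad N=4L^5,\qquad \Lambda=90\lambda L^5 .
\]
The layers of $\Learner_j$ use
\[
\eta=\eps^j,\qquad K=(\Lambda/\eps)^{j-1},\qquad\theta=\Lambda^{j-1}\eps=K\eta .
\]
Until Section~\ref{sec:together} we assume that
\begin{equation}\label{eq:standing}
\Lambda^d\eps\le1\qquad\text{and}\qquad(\Lambda/\eps)^d\le T .
\end{equation}
In particular $\theta\le1$ and $1\le K\le T$.

\paragraph{Prediction}
Each run $c$ in the pool stores its arrival day, its \emph{balance} $X_c$ and its \emph{peak} $Y_c$. It proposes $z_t(c)$, and the layer moves from the benchmark toward this proposal by the \emph{stake} $u_t(c)$. We write
\[
r_t(c)=(z_t(c)-\bar p_t)s_t\in[-1,1]
\]
for the daily lead of $c$ over the benchmark.

\paragraph{Eviction}
At most one run arrives per day, so the runs of a layer are totally ordered by age.

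\begin{definition}\label{def:evict}
At the end of day $t$, a run $c$ in the pool is \emph{bankrupt} if $X_c<1$. It is \emph{dominated} if it arrived during $B_t$ and some older run $c'$ in the pool, which also arrived during $B_t$, has $X_{c'}\ge X_c/2$.
\end{definition}

A run starts each of its days with balance at least $1$, and the balance changes by an amount in $[-1,2]$. Hence
\begin{equation}\label{eq:range}
0\le X_c\le 2K+1+2T\le5T<2^L
\end{equation}
throughout its life, including the day of its eviction.

\subsection{Analysis of one layer}

We begin with the space.

\begin{lemma}\label{lem:space}
A pool never holds more than $L^2$ runs, and $\Learner_d(\cH)$ uses $O(L)^{7d}$ words.
\end{lemma}
\begin{proof}
Consider the runs that arrive during $B_t$ and survive the evictions of day $t$, in order of arrival. The first has balance at least $1$, and each has more than twice the balance of the previous one. By \eqref{eq:range} there are at most $L$ of them. The days before any given day are covered by at most $L-2$ such blocks. Counting the new arrival, the pool has at most $(L-2)L+1\le L^2$ runs.

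Each stake is at most $L^{-2}$, so the stakes sum to at most $1$ and all outputs lie in $[0,1]$. Outputs are multiples of $\eps$, the weights $w^i$ are multiples of $\eps^2$, and benchmarks and balances are multiples of $\eps^3$. Since $1/\eps\le T$, each of these numbers fits in a word. A run stores one instance beyond those that specify the class of its parent. So the space $M_j$ of $\Learner_j$ satisfies $M_0=O(1)$ and $M_j\le NL^2(M_{j-1}+O(1))$, where $NL^2=4L^7$.
\end{proof}

For the rest of this section, fix $j\ge1$, a class $V$, a hypothesis $h^*\in V$, an input sequence of length at most $T$, and one layer. Condition on the random bits of the earlier layers. This fixes the benchmarks $\bar p_t$.

\paragraph{Notation}
Let $m_t=\mathbf 1[h^*(x_t)\ne f_t]$, and call $t$ a \emph{deviation day} if $m_t=1$. On such a day $h^*\in V[x_t]$. Define
\[
r^*_t=\begin{cases}m_t\,(h^*(x_t)-\bar p_t)s_t&\text{if }j=1,\\ (h^*(x_t)-\bar p_t)s_t&\text{if }j\ge2.\end{cases}
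\]
For each day $b$ with $V[x_b]\neq\emptyset$, let $c_b$ be the run that would be added if $Z_b=1$. Draw the random bits of all these runs in advance and condition on them too. Then $r_t(c_b)$ is fixed for all $t\ge b$, and only the coins $Z_t$ remain random. We call the layer \emph{sound} if, for every deviation day $b$ and every interval $J$ starting at $b$,
\begin{equation}\label{eq:sound}
r^*(J)\le\sum_{t\in J}r_t(c_b)+K+\theta|J| .
\end{equation}
Soundness will be supplied by induction on $j$.

Fix a prefix length $\tau$ and put
\[
\err=\lambda/\eta+\lambda K+\theta\tau .
\]
Let $\cC$ be the set of runs that actually arrive by day $\tau$. From now on $Y_c$ denotes the peak of $c$ at the end of day $\tau$, or at its eviction if that is earlier. For $\cC'\subseteq\cC$, the \emph{profit} of $\cC'$ is
\[
\Pi(\cC')=\sum_{c\in\cC'}\sum_{t\le\tau}u_t(c)\,r_t(c),
\]
where $u_t(c)=0$ when $c$ is not in the pool. Before rounding, $\Pi(\cC)$ is exactly the gain of the layer minus the gain of its benchmark on $[1,\tau]$.

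The first step is to show that the stakes turn peaks into profit.

\begin{lemma}\label{lem:stakes}
With probability at least $1-e^{-\lambda}$, every $\cC'\subseteq\cC$ satisfies
\[
\Pi(\cC')\ge\frac1{2L^3}\sum_{c\in\cC'}Y_c-7\err .
\]
\end{lemma}
\begin{proof}
Fix $c\in\cC$ and $a\in\{0,\dots,L-1\}$. The days up to $\tau$ on which $a$ is counted in $u_t(c)$ form a possibly empty initial segment of the life of $c$. The sum of $r_t(c)+\theta$ over this segment is $X^{(a)}-(2K+1)$, where $X^{(a)}\ge0$ is the balance when the segment ends.

By \eqref{eq:range}, some $a$ in this range has $2^a\le Y_c<2^{a+1}$. Its segment ends as soon as the balance is at least $2^a$, so $X^{(a)}\ge2^a>Y_c/2$. Summing over all $a$ gives
\[
\sum_{t\le\tau}u_t(c)(r_t(c)+\theta)\ge\frac{Y_c/2-L(2K+1)}{L^3}\ge\frac{Y_c}{2L^3}-3K .
\]
The stakes of a day sum to at most $1$, and therefore
\[
\Pi(\cC')\ge\frac1{2L^3}\sum_{c\in\cC'}Y_c-3K|\cC|-\theta\tau .
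\]
Since $\E e^{|\cC|}\le e^{(e-1)\eta\tau}$, Markov's inequality gives $|\cC|\le2\eta\tau+\lambda$ with probability at least $1-e^{-\lambda}$. In that case $3K|\cC|+\theta\tau\le7\theta\tau+3\lambda K\le7\err$.
\end{proof}

Next we bound the lead of $h^*$ on an interval by its number of deviation days.

\begin{lemma}\label{lem:gap}
Every interval $I$ satisfies $r^*(I)\le m(I)+K+\theta|I|$.
\end{lemma}
\begin{proof}
If $j=1$, then $r^*_t\le m_t$. If $j\ge2$, write $r^*_t=(h^*(x_t)-f_t)s_t+(f_t-\bar p_t)s_t$. The first term is at most $m_t$. By Lemma~\ref{lem:ogd} with $w=0$, the second terms sum to at most $1/\eps+\eps|I|$. Finally, $K\ge1/\eps$ and $\theta\ge\eps$ when $j\ge2$.
\end{proof}

\paragraph{Stay days and evict days}
The balance of a run does not depend on the rest of the pool, and only older runs can dominate it. By induction on $b$, the day on which $c_b$ would be evicted if it were added is thus determined by $Z_1,\dots,Z_{b-1}$. Moreover, adding $c_b$ does not change the fate of any older run. We call a deviation day $b\le\tau$ an \emph{evict day} if $c_b$ would be evicted at the end of some day $t\le\tau$, and a \emph{stay day} otherwise.

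\begin{lemma}\label{lem:walk}
If the layer is sound, then with probability at least $1-e^{-\lambda}$,
\[
r^*([1,\tau])\le\err+2L\sum_{c\in\cC}Y_c .
\]
\end{lemma}
\begin{proof}
We scan the days from left to right and form disjoint intervals, called \emph{pieces}. Start at $b=1$ and apply the following rules while $b\le\tau$.
\begin{itemize}
\item If $b$ is not a deviation day, move to $b+1$.
\item If $b$ is an evict day and $c_b$ would be evicted on day $t$, form the piece $[b,t]$ and move to $t+1$.
\item If $b$ is a stay day and $Z_b=0$, call it \emph{missed} and move to $b+1$.
\item If $b$ is a stay day and $Z_b=1$, form the piece $[b,\tau]$ and stop.
\end{itemize}
Whether the scan visits $b$ and finds a stay day there is determined by $Z_1,\dots,Z_{b-1}$. Each such day ends the scan with conditional probability $\eta$. So the probability of more than $\lambda/\eta$ missed days is at most $(1-\eta)^{\lambda/\eta}\le e^{-\lambda}$. Assume there are at most $\lambda/\eta$.

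Let $J_1,\dots,J_k$ be the pieces in order, and let $I_0,\dots,I_k$ be the possibly empty gaps before, between and after them. Every deviation day in a gap is missed. Let $X_\ell$ be the balance that the run starting $J_\ell$ would have at the end of $J_\ell$. Its initial credit is $2K+1$, so \eqref{eq:sound} gives $r^*(J_\ell)\le X_\ell-K-1$. Applying Lemma~\ref{lem:gap} to the $k+1$ gaps,
\[
r^*([1,\tau])\le K+\theta\tau+\lambda/\eta+\sum_{\ell=1}^k(X_\ell-1)\le\err+\sum_{\ell=1}^k(X_\ell-1).
\]

A piece that ends in bankruptcy has $X_\ell-1<0$. A piece that ends in domination on day $t$ has $X_\ell\le2Y_{c'}$ for an older run $c'\in\cC$ that arrived during $B_t$, and we charge it to $c'$. Different pieces end on different days, and an arrival day lies in at most $L-2$ blocks $B_t$, one of each length. So each run is charged at most $L-2$ times. Finally, at most one piece starts on a stay day. Its run $c$ belongs to $\cC$ and has $X_\ell\le Y_c$. Altogether $\sum_\ell(X_\ell-1)\le2L\sum_{c\in\cC}Y_c$.
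\end{proof}

Combining Lemmas~\ref{lem:stakes} and~\ref{lem:walk} gives the guarantee of a layer. Put $\rho=1/(4L^4)$.

\begin{corollary}\label{cor:layer}
If the layer is sound, then with probability at least $1-2e^{-\lambda}$,
\[
\Pi(\cC)\ge\rho\, r^*([1,\tau])-8\err\qquad\text{and}\qquad\Pi(\cC')\ge-7\err\quad\text{for all }\cC'\subseteq\cC .
\]
\end{corollary}

\section{Bootstrapping}

We now combine the layers and carry out the induction on the dimension.

\begin{lemma}\label{lem:boot}
Let $0\le j\le d$, let $\Ldim(V)\le j$ and $h^*\in V$, and fix a sequence of length at most $T$. With probability at least $1-(3NT)^je^{-\lambda}$, for every prefix length $\tau$, the regret of $\Learner_j(V)$ to $h^*$ on $[1,\tau]$ is at most
\[
\Lambda^j(\eps^{-j}+\eps\tau).
\]
\end{lemma}
\begin{proof}
For $j=0$ the learner outputs $h^*(x_t)$ and has no regret. Let $j\ge1$.

We first check soundness. If $j=1$ and $b$ is a deviation day, then $V[x_b]=\{h^*\}$. Hence $r_t(c_b)=r^*_t$ for all $t\geq b$, and \eqref{eq:sound} holds. If $j\ge2$, then $r^*_t-r_t(c_b)=(h^*(x_t)-z_t(c_b))s_t$. In this case \eqref{eq:sound} is the induction hypothesis for $\Learner_{j-1}(V[x_b])$ on the sequence starting at day $b$.

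Take a union bound over the $N$ layers, the at most $T$ days $b$, and the at most $T$ values of $\tau$. Every layer is sound and satisfies Corollary~\ref{cor:layer} for every $\tau$, except with probability at most
\[
NT\big((3NT)^{j-1}+2\big)e^{-\lambda}\le(3NT)^je^{-\lambda}.
\]
Assume this event and fix $\tau$. All sums below run over $t\le\tau$. Let $\Delta_i=\sum_t(h^*(x_t)-p^i_t)s_t$, and let $R_i$ be the value of $r^*([1,\tau])$ in layer $i$. Rounding changes the gain of a layer on any subset of $[1,\tau]$ by at most $\eps\tau\le\err$.

\begin{claim}
For $1\le i\le N$ we have $\Delta_i\le(1-\rho)\Delta_{i-1}+11L\err$.
\end{claim}
\begin{proof}[Proof of Claim]
Suppose $j\ge2$. Then $R_i$ is the regret of the benchmark of layer $i$, so Corollary~\ref{cor:layer} and the rounding bound give $\Delta_i\le(1-\rho)R_i+9\err$. By Lemma~\ref{lem:ogd} with $w=1$, we have $R_i\le\Delta_{i-1}+1/\eps+\eps\tau\le\Delta_{i-1}+\err$. The claim follows.

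Suppose $j=1$. Now the benchmark is $p^{i-1}_t$, and we obtain
\begin{equation}\label{eq:one}
\Delta_i\le\Delta_{i-1}-\rho R_i+9\err .
\end{equation}
It remains to compare $R_i$, which counts only deviation days, with $\Delta_{i-1}$.

Each run follows a single hypothesis of $V$. In any layer $i'$, let $\cC'$ consist of the runs whose hypothesis is not $h^*$. If $m_t=0$, every run outside $\cC'$ proposes the benchmark. If $m_t=1$, then $V[x_t]=\{h^*\}$, so every run in $\cC'$ proposes the benchmark. Thus the profit made on days with $m_t=0$ is exactly $\Pi(\cC')$, and
\[
\sum_t(1-m_t)(p^{i'}_t-p^{i'-1}_t)s_t\ge\Pi(\cC')-\err\ge-8\err .
\]
Sum this over $i'<i$, and use that $p^0_t=f_t=h^*(x_t)$ when $m_t=0$. This gives
\[
\Delta_{i-1}=R_i+\sum_t(1-m_t)(p^0_t-p_t^{i-1})s_t\le R_i+8N\err .
\]
Since $\rho N=L$ and $L\geq4$, substituting into \eqref{eq:one} proves the claim.
\end{proof}

We have $\Delta_0\le T$ and $(1-\rho)^N\le e^{-L}\le1/T$. Iterating the claim,
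\[
\Delta_N\le1+11L\err/\rho\le45L^5\err .
\]
Finally,
\[
\err=\lambda\eps^{-j}+\lambda(\Lambda/\eps)^{j-1}+\Lambda^{j-1}\eps\tau\le2\lambda\Lambda^{j-1}(\eps^{-j}+\eps\tau),
\]
and $90\lambda L^5=\Lambda$.
\end{proof}

\section{Lower Bound}\label{sec:lower}

We first prove a general statement about weakly biased samples. Let $x$ be a random element of a finite set, and let $\phi_1,\dots,\phi_n$ be functions from that set to $[-1,1]$ such that
\begin{equation}\label{eq:corr}
\E\,\phi_v(x)^2\le\beta\qquad\text{and}\qquad\E\,\phi_v(x)\phi_{v'}(x)\le0\quad\text{for }v\ne v'.
\end{equation}
Let $D_0$ be the distribution of $(x,s)$, where $s$ is an independent uniform sign. For $v\in[n]$, let $D_v$ have density $1+\gamma s\phi_v(x)$ with respect to $D_0$. We use the subscripts $0$ and $v$ for i.i.d.\ samples from these distributions.

A \emph{program} has a fixed initial state and at most $2^S$ states at each time. Its next state is a function of the time, its current state and the next sample.

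\begin{lemma}\label{lem:forget}
Let $H\ge2$ be an integer with $2^H\le2n/\beta$, and let $\gamma=1/(6H(S+2H))$. For a program that reads at most $2^H$ samples, define two distributions on pairs consisting of an index $v\in[n]$ and a final state $\sigma$:
\[
\mu(v,\sigma)=\tfrac1n\Pr\nolimits_v[\sigma],\qquad \nu(v,\sigma)=\tfrac1n\Pr\nolimits_0[\sigma].
\]
Their total variation distance is at most $6/H$.
\end{lemma}
\begin{proof}
Pad the program to length $2^H$ with steps that ignore the sample. Put $\alpha=1/H$ and $S'=S+2H$, so that $\gamma=\alpha/(6S')$. Products and minima of vectors are taken coordinatewise.

\paragraph{Truncated likelihood ratios}
Let $J$ be a dyadic block of length $2^i$. Let $\sigma$ be a state at its start, and let $\sigma'$ be a state at its end that is reachable from $\sigma$. We define vectors $F_J(\sigma,\sigma'),G_J(\sigma,\sigma')\in\mathbb R^n_{\ge0}$ recursively. All expectations are for the program started in $\sigma$. For $i=0$, set
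\[
F_J(\sigma,\sigma')_v=G_J(\sigma,\sigma')_v=\E_0[\,1+\gamma s\phi_v(x)\mid\sigma'\,].
\]
For $i\ge1$, let $J_1,J_2$ be the halves of $J$, let $\sigma''$ be the random state between them, and set
\[
G_J(\sigma,\sigma')=\E_0[\,F_{J_1}(\sigma,\sigma'')F_{J_2}(\sigma'',\sigma')\mid\sigma'\,],\qquad F_J=\min(G_J,1+\alpha).
\]
In all cases $F_J\le1+\alpha$ and $F_J\le G_J\le(1+\alpha)^2$. Summing over $\sigma''$ shows by induction that
\begin{equation}\label{eq:sub}
\Pr\nolimits_0[\sigma'\mid\sigma]\,F_J(\sigma,\sigma')_v\le\Pr\nolimits_v[\sigma'\mid\sigma].
\end{equation}
In particular $\E_0(F_J)_v\le1$ for every $v$, with equality when $i=0$.

\begin{claim}\label{claim:mgf}
For every $J$ of length $2^i$, every start state, and every $w\in\mathbb R^n_{\ge0}$ with $\|w\|_1\le(1+\alpha)^{-i}/\gamma$,
\[
\E_0\exp\langle w,F_J-\mathbf 1\rangle\le\E_0\exp\langle w,G_J-\mathbf 1\rangle\le\exp\big((1+\alpha)^{2i}\,2^i\beta\gamma^2\|w\|_2^2\big).
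\]
\end{claim}
\begin{proof}[Proof of Claim]
The first inequality holds because $w\ge0$. For the second, Jensen's inequality lets us remove the conditional expectation in the definition of $G_J$.

For $i=0$, let $\xi=\gamma s\sum_vw_v\phi_v(x)$. Then $|\xi|\le1$ and $\E_0\xi=0$, and \eqref{eq:corr} gives $\E_0\xi^2\le\beta\gamma^2\|w\|_2^2$. The bound follows from $e^\xi\le1+\xi+\xi^2$.

For $i\ge1$, write
\[
\langle w,F_{J_1}F_{J_2}-\mathbf 1\rangle=\langle w,F_{J_1}-\mathbf 1\rangle+\langle wF_{J_1},F_{J_2}-\mathbf 1\rangle .
\]
Given the samples of $J_1$, the vector $wF_{J_1}$ is fixed and lies between $0$ and $(1+\alpha)w$. Apply the induction hypothesis to $J_2$ with this vector, and then to $J_1$ with $w$. The resulting exponent is at most
\[
\big(1+(1+\alpha)^2\big)(1+\alpha)^{2i-2}\,2^{i-1}\beta\gamma^2\|w\|_2^2\le(1+\alpha)^{2i}\,2^i\beta\gamma^2\|w\|_2^2 .\qedhere
\]
\end{proof}

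\paragraph{Few coordinates are truncated}
Fix $J$ of length $2^i$ with $i\ge1$, and fix a start state $\sigma$. Call $\sigma'$ \emph{rare} if $\Pr_0[\sigma'\mid\sigma]<e^{-S'}$. The rare states have total probability at most $2^Se^{-S'}\le4^{-H}$.

Let $\sigma'$ be a state that is not rare, and let $A=\{v:G_J(\sigma,\sigma')_v>1+\alpha\}$. If $A$ is nonempty, take $w=\mathbf 1_A/(3\gamma|A|)$. Claim~\ref{claim:mgf} applies because $(1+\alpha)^i\le e<3$. At the state $\sigma'$ we have $\langle w,G_J-\mathbf 1\rangle\ge\alpha/(3\gamma)=2S'$. Keeping only this state in the expectation,
\[
e^{-S'}e^{2S'}\le\exp\left(\frac{e^2\,2^i\beta}{9|A|}\right).
\]
Hence $|A|\le2^i\beta/S'$. Every coordinate of $G_J-F_J$ is at most $2\alpha$, so
\begin{equation}\label{eq:new}
\frac1n\sum_v\E_0(G_J-F_J)_v\le2\alpha\left(\frac{2^i\beta}{nS'}+4^{-H}\right).
\end{equation}

\paragraph{Total mass removed}
Let $\ell_i$ be the maximum of $\frac1n\sum_v(1-\E_0(F_J)_v)$ over blocks of length $2^i$ and start states. Then $\ell_0=0$. For $i\ge1$,
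\[
\mathbf 1-\E_0G_J=(\mathbf 1-\E_0F_{J_1})+\E_0\big[F_{J_1}(\mathbf 1-\E_0[F_{J_2}\mid\sigma''])\big].
\]
The last factor is nonnegative by \eqref{eq:sub}, and $F_{J_1}\le1+\alpha$. Together with \eqref{eq:new}, this gives
\[
\ell_i\le(2+\alpha)\ell_{i-1}+2\alpha\left(\frac{2^i\beta}{nS'}+4^{-H}\right).
\]
Since $(2+\alpha)^{H-i}\le2\cdot2^{H-i}$ and $\alpha H=1$, unrolling yields
\[
\ell_H\le\frac{4\cdot2^H\beta}{nS'}+4\alpha2^{-H}\le\frac8{S'}+\alpha\le5\alpha .
\]

Finally, let $\tilde\mu(v,\sigma)=\nu(v,\sigma)F_{[1,2^H]}(\sigma_0,\sigma)_v$, where $\sigma_0$ is the initial state. Then $\tilde\mu\le\mu$ by \eqref{eq:sub}, also $\tilde\mu\le(1+\alpha)\nu$, and $\tilde\mu$ has total mass at least $1-5\alpha$. Therefore
\[
\sum(\mu-\nu)_+\le\sum(\mu-\tilde\mu)+\sum(\tilde\mu-\nu)_+\le6\alpha .\qedhere
\]
\end{proof}

\section{Putting Everything Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
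Set $\eps=1/\lceil T^{1/(d+1)}\rceil$ and $\lambda=\lceil(d+1)\ln(3NT)\rceil$, so that $\Lambda=O(d\log^6T)$. If $(2\Lambda)^d>T^{1/(d+1)}$, the claimed bound exceeds $T$ and a constant prediction suffices. Otherwise \eqref{eq:standing} holds, and we run $\Learner_d(\cH)$. Lemma~\ref{lem:space} bounds the space.

The sequence is fixed, so we can fix a best hypothesis $h^*$ in advance. By Lemma~\ref{lem:boot}, with probability at least $1-1/(3NT)$ the outputs have regret at most
\[
\Lambda^d(\eps^{-d}+\eps T)\le2(2\Lambda)^d\,T^{d/(d+1)} .
\]
We draw each $\hat y_t$ with a fresh coin that does not affect the memory. By Hoeffding's inequality, this adds at most $\sqrt{T\ln(2T)}$ to the regret, except with probability $1/(2T)$. This term is absorbed because $d/(d+1)\ge1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The domain consists of the triples $(q,a,b)$ with $q$ prime, $a\in\F_q^d\setminus\{0\}$ and $b\in\F_q$. The class $\cH_d$ has one hypothesis $h_{q,v}$ for each prime $q$ and each $v\in\F_q^d$, where
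\[
h_{q,v}(q',a,b)=1\quad\Longleftrightarrow\quad q'=q\ \text{ and }\ \langle a,v\rangle=b .
\]
Consider the learner that predicts $1$ exactly when every hypothesis consistent with the past positive examples does. On a sequence labeled by a member of $\cH_d$, it errs only on positive examples. The first such example reveals $q$ and confines $v$ to an affine space of dimension $d-1$. Each later mistake lowers this dimension. So there are at most $d$ mistakes, and $\Ldim(\cH_d)\le d$ by Lemma~\ref{lem:soa}.

Let $H=\lceil\log_2T\rceil$ and assume $H\ge48$. By Bertrand's postulate there is a prime $q$ with $T^{1/(d+1)}\le q\le4T^{1/(d+1)}$. Let $x=(q,a,b)$ with $a$ and $b$ uniform, and put $\phi_v=h_{q,v}-1/q$. Then $\E\phi_v^2\le1/q$, and for $v\ne v'$,
\[
\E\,\phi_v\phi_{v'}=\frac1q\Pr[\langle a,v-v'\rangle=0]-\frac1{q^2}=\frac1q\cdot\frac{q^{d-1}-1}{q^d-1}-\frac1{q^2}\le0 .
\]
So \eqref{eq:corr} holds with $n=q^d$ and $\beta=1/q$, and $2^H\le2T\le2n/\beta$. Take $\gamma$ as in Lemma~\ref{lem:forget}. Choose $v$ uniformly, draw $(x_t,s_t)$ i.i.d.\ from $D_v$, and set $y_t=(1+s_t)/2$. At most $q^{d+1}\le4^{d+1}T$ instances can occur.

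Fix the random bits of the learner, so that its memory evolves as a program. Suppose that on day $t$, in state $\sigma$, it predicts $p(\sigma,x)\in[0,1]$. Since $\E_v[s\mid x]=\gamma\phi_v(x)$, its expected gain given $v$ and $\sigma$ is
\[
g(v,\sigma)=\gamma\,\E_x[p(\sigma,x)\phi_v(x)]\in[-\gamma/q,\gamma/q].
\]
For each $x$, the average of $\phi_v(x)$ over $v$ is zero, because $a\ne0$. Hence $g$ has mean zero under $\nu$. By Lemma~\ref{lem:forget} applied to the first $t-1$ days, its mean under $\mu$ is at most
\[
\frac{2\gamma}q\cdot\frac6H\le\frac{\gamma}{4q}.
\]
The expected daily gain of $h_{q,v}$ is $\frac\gamma q(1-\frac1q)\ge\frac\gamma{2q}$. The expected regret is therefore at least
\[
\frac{\gamma T}{4q}\ge\frac{T^{d/(d+1)}}{96H(S+2H)} .
\]
This holds for every setting of the random bits. Averaging over them, it holds for the randomized learner for at least one value of $v$.
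\end{proof}

For constant $d$, a learner with $W$ words keeps $S=O(W\log T)$ bits on these distributions. Its expected regret is thus $\Omega(T^{d/(d+1)}/(W\log^2T))$, which together with Theorem~\ref{thm:upper} proves Corollary~\ref{cor:main}.

\begin{remark}
Our bounds match for fixed $d$ and space $T^{o(1)}$. We do not determine the tradeoff when the space is a fixed power of $T$, nor whether the space in Theorem~\ref{thm:upper} can be made polynomial in $d$ and $\log T$. The analysis of stay days uses obliviousness, and we make no claim about adaptive adversaries.
\end{remark}

\end{document}
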